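# A three-term proof of Anghel's intersection model for the coloured Jones and Alexander invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anghel proved that the $N$-th coloured Jones and coloured Alexander (ADO) invariants of a link are two specialisations of one state sum of intersections of embedded Lagrangians. We give a short direct proof, for all links and all colours. A half twist bends some arcs into hooks, and a hook can be cut into three straight arcs. Iterating this relation produces the $R$-matrix.

## 1. Introduction

Fix $N\ge 2$ and a braid $\beta\in B_n$, with writhe $w(\beta)$ and closure $\hat\beta$. Put $\mathbb L=\mathbb Z[x^{\pm1},d^{\pm1}]$. For each $\mathbf i=(i_1,\dots,i_{n-1})\in\{0,\dots,N-1\}^{n-1}$, Anghel [A1] defines two submanifolds $\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}$ of a configuration space of a punctured disc. Using an $\mathbb L$-valued intersection pairing, she sets
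$$\Lambda_N(\beta)=u^{-w(\beta)-(n-1)}\sum_{\mathbf i}\langle\beta\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}\rangle\in\mathbb L[u^{\pm1}].$$
The definitions are recalled in §2. Let $\psi$ be the substitution
$$u\mapsto q^{c\lambda},\qquad x\mapsto q^{2\lambda},\qquad d\mapsto q^{-2}$$
in one of two cases:

- **(J)** $q$ is an indeterminate, $\lambda=N-1$ and $c=1$.
- **(A)** $q=e^{\pi\sqrt{-1}/N}$, $\lambda\in\mathbb C$ and $c=1-N$. Here $q^z$ means $e^{\pi\sqrt{-1}z/N}$.

**Theorem A** (Anghel [A1, Theorem 1.3.2]). *For every braid $\beta$, the specialisation $\psi(\Lambda_N(\beta))$ is the normalised coloured Jones polynomial $J_N(\hat\beta,q)$ in case (J), and the coloured Alexander invariant $\Phi_N(\hat\beta,\lambda)$ in case (A).*

### Previous work

Intersection models for the Jones polynomial go back to Lawrence's representations [La] and to Bigelow [B1]. The known proof of Theorem A has three layers.

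1. Martel [M1], extending a theorem of Kohno [Ko], identifies a relative Borel–Moore homology of configuration spaces with a tensor product of Verma modules. He finds bases of the homology, constructs an action of $U_q(\mathfrak{sl}_2)$ on it, and compares the braid actions.
2. Anghel [A2] writes both invariants in terms of a weight space of a $(2n-1)$-fold tensor power. She then applies [M1] to obtain a model with immersed figure-eights.
3. In [A1], the embedded model is reduced to the immersed one by four successive changes of classes, local systems and lifts.

For related intersection formulas for knots, Martel [M2] and Martel–Willetts [MW] take a shorter route: they read a trace as a sum of pairings with a dual basis. Their proofs also rest on the identification in [M1].

### What is new

The contribution of this paper is a proof of Theorem A that uses none of these results. One three-term relation in ordinary relative homology (Lemma 1) computes each summand of $\Lambda_N$ directly, as follows.

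Put
$$s=d^{-1},\qquad \mu_t=x^{-1}d^{-t},\qquad \binom hr_{s}=\prod_{t=1}^{r}\frac{1-s^{h-r+t}}{1-s^t}\in\mathbb Z[s].$$
Take the free $\mathbb L$-module with basis $|e\rangle$, where $e=(e_0,\dots,e_{n-1})\in\mathbb Z_{\ge0}^n$. For $1\le k\le n-1$, let $T_k$ act on the entries $(e_{k-1},e_k)=(j,h)$ by
$$|j,h\rangle\longmapsto\sum_{l+r=h}\binom hr_{s}\,\mu_j^{\,l}\prod_{t=j}^{j+r-1}(1-\mu_t)\;|l,j+r\rangle. \tag{1}$$

This operator preserves the degree $|e|=\sum e_k$. It sends $|j,h\rangle$ to a unit times $|h,j\rangle$, plus terms with larger second entry, so it is invertible in each degree.

Fix a word for $\beta$ in the generators $\sigma_k^{\pm1}$, and let $T(\beta)$ be the same word in the $T_k^{\pm1}$. For a matrix $X$, write $X_{\mathbf i}$ for its diagonal entry at $(0,\mathbf i)=(0,i_1,\dots,i_{n-1})$.

**Theorem B.** *In $\mathbb L$, before any specialisation,*
$$\langle\beta\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}\rangle=d^{-|\mathbf i|}\,T(\beta)_{\mathbf i}.$$

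We prove Theorem B in §3. In §4 we deduce Theorem A by comparing (1) with the $R$-matrix.

No homology group is computed, and no family of classes is shown to be independent or to span. The proof uses no Borel–Moore homology, no quantum group action on homology and no immersed model. Its inputs are the $R$-matrix definition of the invariants, the basic properties of singular homology and intersection numbers, and the fact that $\binom hr_s$ counts two-letter words by inversions.

Several ideas have precedents. Obtaining $R$-matrices by deforming contours is a classical technique in conformal field theory [GS, FW]. Cutting arcs is also used in [M1], for arcs carrying several points. Reading pairings as diagonal entries is the viewpoint of [M2, MW]. Our recursion has the form of Bigelow's bowling-ball rule [B2], which extends Jones's description of the Burau matrix.

## 2. Definitions

### 2.1 The intersection numbers

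We put into words the pictures of [A1, §5] and the pairing of [A1, §3.4].

**Arcs and circles.** Let $D\subset\mathbb C$ be a large closed disc centred on the real axis, and let $S$ be the lower half of $\partial D$. Let $p_0<\dots<p_{2n-1}$ be equally spaced real points of $D$.

For $1\le k\le n-1$, let $O_k$ be the boundary of a thin neighbourhood of the upper semicircle joining $p_k$ to $p_{2n-k}$. Let $O_n$ be a small circle around $p_n$. These $n$ circles bound disjoint discs.

A *standard arc* runs from $S$ to some $p_k$ within the lower half-disc. We draw standard arcs so that those ending at $p_0$ meet no circle, and every other one meets only the circle around its endpoint, exactly once.

**The configuration space.** Let $\Sigma$ be $D$ with the points $p_k$ and the highest point of each circle removed. Let $C$ be the space of unordered configurations of
$$m=(n-1)(N-1)+1$$
distinct particles in $\Sigma$. Its base point consists of $m$ points of $S$. The character $\chi:\pi_1(C)\to\mathbb L^\times$ has the following values:

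- $d$ on an anticlockwise exchange of two particles;
- $x$ on an anticlockwise turn of one particle around $p_k$ for $k<n$, and $x^{-1}$ for $k\ge n$;
- $1$ on a turn around the highest point of a circle.

**The submanifolds.** Let $\mathscr L\subset C$ consist of the configurations with $N-1$ particles on each of $O_1,\dots,O_{n-1}$ and one particle on $O_n$. It is a product of open simplices and a closed subset of $C$.

Let $\mathscr F_{\mathbf i}$ be the product of $m$ disjoint standard arcs starting near the leftmost point of $D$. For $1\le k\le n-1$, there are $i_k$ arcs to $p_k$ and $N-1-i_k$ arcs to $p_{2n-k}$. There is also one *middle arc* to $p_n$. Orient the curves so that the $m$ crossings of arcs with circles are positive.

A *tether* of a submanifold is a path to it from the base point. The following two tethers stay in the lower half-disc and preserve the left-to-right order of the particles.

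- $\mathscr L_{\mathbf i}$ is $\mathscr L$, tethered by moving the base particles to the $m$ crossings.
- $\mathscr F_{\mathbf i}$ is tethered by moving the leftmost base particle to the middle arc, near its foot, and the others to the crossings on the other arcs.

**The pairing.** The generator $\sigma_k$ acts as the anticlockwise half twist exchanging $p_{k-1}$ and $p_k$, supported near the segment between them. Thus our $\beta$ is Anghel's $\beta\cup\mathbb I_n$. For a tethered product of arcs $M$ transverse to $\mathscr L$, put
$$\langle M,\mathscr L_{\mathbf i}\rangle=\sum_{y\in M\cap\mathscr L}\varepsilon_y\,\chi(\ell_y). \tag{2}$$
Here $\varepsilon_y$ is the product of the signs of the $m$ crossings that make up $y$. The loop $\ell_y$ goes out to $y$ along the tether of $\mathscr L_{\mathbf i}$ and through $\mathscr L$. It returns through $M$ and along the tether of $M$.

Anghel does not puncture $O_n$, nor any circle when $N=2$. Doing so leaves the sum (2) for $M=\beta\mathscr F_{\mathbf i}$ unchanged. No crossing is removed, and the particle on $O_n$ never has to move along $O_n$. For $N=2$, the route taken along any other circle is immaterial, since a full turn has weight $xx^{-1}=1$.

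### 2.2 The quantum invariants

We use the standard definitions [RT, ADO]; see also [Mu, CGP] for case (A). Put $[z]=(q^z-q^{-z})/(q-q^{-1})$. In both cases the colour is the module $V$ with basis $v_0,\dots,v_{N-1}$ and action
$$Hv_j=(\lambda-2j)v_j,\qquad Ev_j=[j]v_{j-1},\qquad Fv_j=[\lambda-j]v_{j+1},\qquad K=q^H,$$
where $v_j=0$ outside the given range. (The basis used in [A2] is $v_j/[j]!$.)

The braiding is $\tau\mathcal R$, where $\tau$ is the flip and
$$\mathcal R=q^{H\otimes H/2}\sum_{r=0}^{N-1}q^{r(r-1)/2}\frac{(q-q^{-1})^r}{[r]!}\,E^r\otimes F^r .$$
The pivotal element is $K^c$, and the twist on $V$ is $\theta=q^{\lambda^2/2+c\lambda}$.

The invariant of $\hat\beta$ is $\theta^{-w(\beta)}$ times the scalar assigned to the tangle obtained by closing all strands but one. We leave the rightmost strand open and read the scalar on $v_0$. The other strands are closed on the left, which is the partial trace weighted by $K^{-c}$.

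Number the strands $0,\dots,n-1$ from right to left. This amounts to viewing the braid from behind, so it does not change the link. When the tensor factors are written in this order, the braiding becomes $\mathcal R\tau$. Let $\check R_k$ be
$$\check R=q^{-\lambda^2/2}\,\mathcal R\tau$$
acting on factors $k-1$ and $k$ of $V^{\otimes n}$, and let $\check R(\beta)$ be the word for $\beta$ in these operators. The definition then reads
$$J_N(\hat\beta,q)\ \text{ or }\ \Phi_N(\hat\beta,\lambda)\;=\;q^{-c\lambda w(\beta)}\sum_{\mathbf i}q^{-c\lambda(n-1)+2c|\mathbf i|}\;\check R(\beta)_{\mathbf i}. \tag{3}$$
In case (A) this is a Laurent polynomial in $q^\lambda$, and it defines the invariant for every $\lambda$.

## 3. Proof of Theorem B

Fix $\mathbf i$.

### 3.1 Fans

Let $U_k$ be a small punctured disc around $p_k$, disjoint from the circles. Put $Z=S\cup\bigcup_kU_k$, and let $Y\subset C$ be the set of configurations with a particle in $Z$.

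For a loop $\ell$, put $\phi(\ell)=\operatorname{sgn}(\ell)\chi(\ell)$, where $\operatorname{sgn}(\ell)$ is the sign of the induced permutation of the particles. Let
$$\mathcal H=H_m(C,Y;\mathbb L)$$
be singular homology with local coefficients. Concretely, chains are $\mathbb L$-combinations of tethered simplices, and preceding a tether by a loop $\ell$ multiplies the simplex by $\phi(\ell)^{-1}$.

The submanifold $\mathscr L$ is contractible, has no boundary, is closed in $C$, and misses $Y$ and $\partial C$. Hence intersection with $\mathscr L_{\mathbf i}$ defines a linear map
$$I:\mathcal H\to\mathbb L,$$
in which a transverse intersection point $y$ counts as $\pm\phi(\ell_y)$.

Orient $C$ by listing the real coordinates of the particles and then their imaginary coordinates. Orient $M$ and $\mathscr L_{\mathbf i}$ by listing their particles in the order of the base particles to which they are tethered. The intersection sign at $y$ is then $\varepsilon_y\operatorname{sgn}(\ell_y)$, so $I(M)$ is exactly the sum (2).

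A *fan* is a family of $m$ disjoint paths in $\Sigma$ from $S$ to $\bigcup_k U_k$, listed from left to right by their feet on $S$. An arc to $p_k$ is regarded as such a path by stopping it inside $U_k$.

The product of the paths of a fan is an $m$-cube in $C$ with boundary in $Y$. We tether its initial corner by sliding the base particles along $S$ to the feet. This tether is canonical, because the configuration space of the interval $S$ is contractible. So every fan has a class in $\mathcal H$, which is unchanged by homotopy through fans.

We use two elementary rules for such cubes. Subdividing one path at a point of $Z$ splits the class into a sum of two. Reversing a path, or transposing two factors, changes its sign.

Choose the half twists $\sigma_k$ to preserve $Z$. They fix $\partial D$, and they preserve $\phi$ because $p_0,\dots,p_{n-1}$ all have weight $x$. They therefore act linearly on $\mathcal H$, sending the class of a fan to the class of its image.

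For $e\in\mathbb Z_{\ge0}^n$ with $|e|=|\mathbf i|$, let $[e]\in\mathcal H$ be the class of the following fan of standard arcs. It has $e_k$ arcs to $p_k$ for $k<n$, and the same numbers of arcs to $p_n,\dots,p_{2n-1}$ as $\mathscr F_{\mathbf i}$.

### 3.2 The three-term relation

Fix $k\in\{1,\dots,n-1\}$, and fix the standard arcs to all punctures other than $p_{k-1}$ and $p_k$. A *hook* is an arc that rises from $S$ just to the right of $p_k$, passes over $p_k$, and ends at $p_{k-1}$.

Let $G(l,j,h)$ be the class of the fan whose remaining arcs are, from left to right, $l$ standard arcs to $p_{k-1}$, then $j$ standard arcs to $p_k$, then $h$ nested hooks.

**Lemma 1.** *For $h\ge1$,*
$$G(l,j,h)=(1-\mu_j)\,G(l,j+1,h-1)+\mu_j\,G(l+1,j,h-1).$$

*Proof.* Press the innermost hook down, as in the picture. The symbols `o` are $p_{k-1}$ and $p_k$, and each column of `#` is a bundle of parallel arcs.

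```
    +-------<-------+                    +---<---+
    |               |                    |       |
    o       o       |            o--+    |   o   |
    #       #       ^     ~      #  ^    v   #   ^
    #       #       |            #  |    |   #   |
  --#-------#-------+--        --#--+-<--+---#---+--  S
    l       j      hook          l  a    b'  j   b
```

This is a homotopy, in the complement of all the other arcs, from the hook to a concatenation $b\cdot\overline{b'}\cdot a$, where the bar denotes reversal. The paths $b$ and $b'$ are standard arcs immediately to the right and left of the $j$ arcs, prolonged inside $U_k$ to meet above $p_k$. The path $a$ runs from the foot of $b'$ to $p_{k-1}$, on the right of the $l$ arcs.

Both junctions lie in $Z$. So $G(l,j,h)$ is a sum of three cubes, in which the hook is replaced by $b$, by $\overline{b'}$ and by $a$. The first cube is $G(l,j+1,h-1)$.

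In the other two cubes, consider the corner at which all particles lie on $S$. The inherited tether reaches this corner by moving one particle along $b\cdot\overline{b'}$ while the others wait at their feet. This motion turns once anticlockwise around $p_k$ and makes one anticlockwise exchange with each of $j$ particles. So the inherited tether differs from the canonical one by a loop with $\phi=x(-d)^j$.

To restore the left-to-right order, the new factor must also be moved past $j$ others, which costs $(-1)^j$. The total coefficient is
$$(-1)^j\bigl(x(-d)^j\bigr)^{-1}=\mu_j .$$
Thus the third cube is $\mu_jG(l+1,j,h-1)$. The second, in which $b'$ is reversed, is $-\mu_jG(l,j+1,h-1)$. ∎

**Lemma 2.** *The linear map $\Theta:|e\rangle\mapsto[e]$, defined in degree $|\mathbf i|$, satisfies $\beta\,\Theta=\Theta\,T(\beta)$.*

*Proof.* Let $(e_{k-1},e_k)=(j,h)$. The half twist $\sigma_k$ carries $p_{k-1}$ underneath to $p_k$, and carries $p_k$ over the top to $p_{k-1}$. Up to isotopy, it turns the $j$ arcs into standard arcs to $p_k$ and the $h$ arcs into hooks. Hence $\sigma_k[e]=G(0,j,h)$.

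Apply Lemma 1 $h$ times. Each hook in turn either *drops* onto $p_k$ (the first term) or *passes* to $p_{k-1}$ (the second term). Consider the sequences with $r$ drops and $l=h-r$ passes.

The drops contribute $\prod_{t=j}^{j+r-1}(1-\mu_t)$, wherever they occur. A pass preceded by $t$ drops contributes $\mu_{j+t}=\mu_js^t$. So the passes contribute $\mu_j^{\,l}s^{\nu}$, where $\nu$ counts the pairs consisting of a drop and a later pass. The sum of $s^\nu$ over all these sequences is $\binom hr_s$ [St, Proposition 1.7.1].

The result is formula (1), so $\sigma_k\Theta=\Theta T_k$. Since $\sigma_k$ and $T_k$ are invertible, also $\sigma_k^{-1}\Theta=\Theta T_k^{-1}$. ∎

### 3.3 The circles select one diagonal entry

Suppose that the cube defining $[e]$ meets $\mathscr L$. Then every one of its arcs crosses a circle, so $e_0=0$. For $1\le k\le n-1$, the intersection point has $e_k+(N-1-i_k)$ particles on $O_k$, so $e_k=i_k$. Therefore
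$$I([e])=0\qquad\text{unless } e=(0,\mathbf i).$$

The class of $\mathscr F_{\mathbf i}$ is a unit multiple of $[(0,\mathbf i)]$, since the two differ only in tether and orientation. Lemma 2 now gives
$$\langle\beta\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}\rangle=T(\beta)_{\mathbf i}\,\langle\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}\rangle. \tag{4}$$
This identity holds for any choice of tethers and orientations. Those choices affect only the last factor, which we now compute.

The intersection $\mathscr F_{\mathbf i}\cap\mathscr L$ is a single point $y$, and $\varepsilon_y=1$. The loop $\ell_y$ stays in the lower half-disc, so it winds around no puncture. The order of its particles changes only when the particle on the middle arc slides back towards its foot. It then passes from right to left beneath $|\mathbf i|$ other particles, making $|\mathbf i|$ clockwise exchanges.

Thus $\langle\mathscr F_{\mathbf i},\mathscr L_{\mathbf i}\rangle=d^{-|\mathbf i|}$, which agrees with the normalisation in [A1, §6.1]. Together with (4), this proves Theorem B. ∎

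## 4. Proof of Theorem A

In this section all coefficients are specialised by $\psi$, so $s=q^2$ and $\mu_t=q^{2(t-\lambda)}$. Call $e$ *small* if all its entries are less than $N$.

**Lemma 3.** *In both cases (J) and (A), $\ \check R(\beta)_{\mathbf i}=\psi(T(\beta)_{\mathbf i})$.*

*Proof.* We first compare the generators. Let $j,h<N$ and $l+r=h$. The definition of $V$ gives
$$\frac{E^r}{[r]!}\,v_h=q^{-rl}\binom hr_{s}v_l,$$
$$q^{r(r-1)/2}(q-q^{-1})^rF^rv_j=q^{r(\lambda-j)}\prod_{t=j}^{j+r-1}(1-\mu_t)\;v_{j+r}.$$
The operator $q^{(H\otimes H-\lambda^2)/2}$ multiplies $v_l\otimes v_{j+r}$ by $q^{2l(j+r)-\lambda(l+j+r)}$. The three exponents of $q$ add up to
$$-rl+r(\lambda-j)+2l(j+r)-\lambda(l+j+r)=2l(j-\lambda)+(\lambda+r)(l-j).$$
Hence
$$\check R(v_j\otimes v_h)=\sum_{l+r=h}q^{(\lambda+r)(l-j)}\binom hr_{s}\,\mu_j^{\,l}\prod_{t=j}^{j+r-1}(1-\mu_t)\;v_l\otimes v_{j+r}.$$

These are the coefficients of (1), apart from the factor $q^{(\lambda+r)(l-j)}$. To remove that factor, put
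$$g(e)=\sum_{a<b}(e_a-\lambda)e_b .$$
Replacing adjacent entries $(j,l+r)$ by $(l,j+r)$ preserves their sum, so it changes $g$ by
$$(l-\lambda)(j+r)-(j-\lambda)(l+r)=(\lambda+r)(l-j).$$
Therefore, in the rescaled basis $q^{g(e)}\,v_{e_0}\otimes\dots\otimes v_{e_{n-1}}$, the matrix of $\check R_k$ is the block of $\psi(T_k)$ with small row and column indices.

To pass from generators to words, we check that the matrices $\psi(T_k)$ are block triangular.

*Case (J).* Here $\mu_{N-1}=1$. If $j,h<N$, then $l<N$, and every term of (1) with $j+r\ge N$ contains the factor $1-\mu_{N-1}=0$. So the small basis vectors span an invariant subspace.

*Case (A).* Here $s$ is a primitive $N$-th root of unity. Consider a term of (1) with $l<N$ and $j+r<N$. Then $j<N$ and $r<N$. If $h\ge N$, the numerator $\prod_{t=l+1}^{h}(1-s^t)$ of $\binom hr_s$ vanishes, while its denominator $\prod_{t=1}^{r}(1-s^t)$ does not. So the basis vectors that are not small span an invariant subspace.

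In either case, in each degree, the $\psi(T_k)$ are finite invertible matrices of a common block triangular shape. Taking the small diagonal block therefore respects products and inverses. So the small block of $\psi(T(\beta))$ is the matrix of $\check R(\beta)$ in the rescaled basis. Rescaling a basis does not change diagonal entries. ∎

Theorem B and Lemma 3 give
$$\psi(\Lambda_N(\beta))=q^{-c\lambda(w(\beta)+n-1)}\sum_{\mathbf i}q^{2|\mathbf i|}\,\check R(\beta)_{\mathbf i}.$$
In both cases $q^{2c}=q^2$, so the right-hand side is (3). This proves Theorem A. ∎

## 5. Two checks of the conventions

These examples are not used in the proof.

**The trefoil.** For $n=N=2$, formula (1) gives
$$T_1|1,0\rangle=|0,1\rangle,\qquad T_1|0,1\rangle=x^{-1}|1,0\rangle+(1-x^{-1})|0,1\rangle.$$
Theorem B then yields
$$\Lambda_2(\sigma_1^3)=u^{-4}\bigl(1+d^{-1}(1-x^{-1}+x^{-2}-x^{-3})\bigr).$$
This is the three-variable polynomial obtained in [A1, §8.3] by listing intersection points.

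**The unknot, in every colour.** For $\sigma_1\in B_2$ the state sum telescopes:
$$\Lambda_N(\sigma_1)=u^{-2}\sum_{i=0}^{N-1}d^{-i}\prod_{t=0}^{i-1}(1-\mu_t)=u^{-2}x\Bigl(1-\prod_{t=0}^{N-1}(1-\mu_t)\Bigr).$$
In case (J), the last product is $0$ and $u^2=x$. In case (A), it is $1-x^{-N}$ and $u^2=x^{1-N}$. Both specialisations equal $1$.
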